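# Exact ground state properties of anharmonic solid-on-solid models with disordered substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly, at zero temperature, a class of two-dimensional solid-on-solid models on a disordered substrate. The bond energies are random, convex and tilt invariant in distribution, and may be arbitrarily anharmonic. The ground state has the same distribution as that of the harmonic model plus an independent random force field. The super-rough correlation function therefore has the universal leading term $\ln^2 r/8\pi^2$ throughout the class. We also obtain the full distribution of the energy of a boundary induced step, for every system size. It is not self-averaging: asymptotically it is Gaussian, with mean $(2/\pi)\ln L$ and standard deviation half the mean.

---

A crystal surface on a disordered substrate is a standard example of a marginal glass, closely related to planar flux arrays and to the vortex free XY model in a random field [1,2]. Its low temperature phase is predicted to be *super-rough*, with a height-height correlation function $C(r)\simeq{\cal A}\ln^2 r/4\pi^2$. Near the transition the amplitude ${\cal A}$ is known to two loops and is universal [3].

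Much less is known at zero temperature. Exact ground state computations found the $\ln^2r$ law [4,5], with estimates of ${\cal A}$ from 0.39 to 0.57 [3,4,6]. The functional renormalization group gives a nonzero value [7], and a Padé guess in Ref. [3] extrapolates to $1/2$. Rieger and Blasum [4] saw the fitted amplitude change with the shape of the interaction and concluded that it is not universal. They also found that a boundary induced step has an energy $[|\Delta E|]\approx0.52\ln L$. For defect pairs, tilt symmetry fixes the mean energy, and scaling arguments and simulations indicate a width that also grows like $\ln L$ [8–10]. We know of no published exact calculation of either distribution.

Both issues are hard to settle numerically, because the leading terms exceed their corrections by only one logarithm. Our aim is therefore twofold. First, we prove universality of ${\cal A}$ for a large class of anharmonic interactions and identify exactly what does depend on the interaction. Second, we determine the distribution of the step energy, which is new already for the harmonic model.

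We consider heights $h_x=n_x+d_x$ on an $L\times L$ square, with $h=0$ on the surrounding boundary. The $n_x$ are integers and the offsets $d_x$ are independent and uniform in $[0,1[$. Each bond with an interior end crosses an edge $e=(z,z')$ of the dual grid of $(L+1)^2$ plaquettes. We orient these edges arbitrarily and let $u_e$ be the height on the left of $e$ minus the height on its right. Height functions then correspond one-to-one to divergence free flows $u$ on the dual grid. The Hamiltonian is

$$H=\sum_e f_e(u_e). \tag{1}$$

The $f_e$ are strictly convex random functions, independent of each other and of the offsets. Our only further assumption is that, for every fixed $t$,

$$w_e(t)\equiv f_e(t+\tfrac12)-f_e(t-\tfrac12)\quad\text{is distributed as}\quad 2t+Y . \tag{2}$$

Here $Y$ is a fixed random variable with $[Y]=0$ and $[Y^2]=s^2<\infty$, and $[\dots]$ denotes the disorder average.

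The harmonic model $f_e(t)=t^2$ of Ref. [4] is the case $s=0$. Another example is $t^2+\epsilon\cos(\omega t+\theta_e)$, with uniform phases $\theta_e$ and $|\epsilon|\omega^2\le2$. More generally, take any strictly convex even shape on a symmetric window, such as $|t|^n$ with $n>1$, and scale it to mean curvature 2. Continuing $f'-2t$ periodically, with a uniformly random phase, gives a member of the class.

A step is induced as in Ref. [4], by raising the upper half of the boundary by one. This forces a unit flow from the plaquette $A$ in the middle of the left side to the opposite plaquette $B$. The resulting change of the ground state energy is $\Delta E$.

It is useful to regard the dual grid as a network of unit resistors, with effective resistances $R(z,z')$. Let $I_e=v_z-v_{z'}$ be the unit current from $A$ to $B$, with $v_B=0$ and $v_A=R\equiv R(A,B)$. We write $\alpha\cdot\beta=\sum_e\alpha_e\beta_e$, so that $I\cdot I=R$.

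Our basic result is the following representation. Choose a spanning tree ${\cal T}$ of the dual grid uniformly at random. For $e\in{\cal T}$ put $J_e=+1$ if $e$ points towards $B$ along the tree, and $J_e=-1$ otherwise. For $e\notin{\cal T}$ choose the $J_e$ independently and uniformly in $[-1,1]$. Let the $Y_e$ be independent copies of $Y$, independent of $J$. *The ground state is almost surely unique, and jointly in distribution*

$$\alpha\cdot u=-\tfrac12\,\alpha\cdot(J+Y)\ \ \text{for all divergence free }\alpha,\qquad \Delta E=I\cdot(J+Y), \tag{3}$$

*while the step is the path from $A$ to $B$ in ${\cal T}$.*

The proof combines the node potentials of minimum cost flow theory [11] with the classical tiling of a zonotope by parallelepipeds indexed by spanning trees. That tiling has been used for Voronoi cells of graph lattices and their second moments [12,13]. The additional observation is that the weight of each tile involves only the one-point distributions (2).

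Let $\tau_e=\pm1$ be the direction towards $B$ on a tree ${\cal T}$. Call a pair $(h,{\cal T})$ *certified* if there is a function $\phi$ on the plaquettes, with $\phi_B=0$, whose drops $j_e=\phi_z-\phi_{z'}$ obey

$$j_e=w_e(u_e+\tfrac12\tau_e)\ \ \text{on }{\cal T},\qquad w_e(u_e-\tfrac12)<j_e<w_e(u_e+\tfrac12)\ \ \text{off }{\cal T}. \tag{4}$$

Strict convexity then gives, for every integer $k_e$,

$$f_e(u_e+k_e)-f_e(u_e)\ge j_ek_e ,$$

with equality only if $k_e=0$, or if $e\in{\cal T}$ and $k_e=\tau_e$. Now $j\cdot k$ vanishes when $k$ is divergence free, and equals $\phi_z$ when $k$ is a unit flow from $z$ to $B$. Hence $h$ is the unique ground state, and the tree path is the unique cheapest unit flow from each $z$ to $B$. In particular $\Delta E=\phi_A$, and each sample has at most one certified pair.

Fix $h$ and ${\cal T}$ and average over the $f_e$. The potential $\phi$ is determined by the $j_e$ on ${\cal T}$, which are independent and distributed as $2u_e+\tau_e+Y$. Given $\phi$, the remaining conditions in (4) are independent. Since $w_e$ is strictly increasing, each holds with probability

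$${\rm Prob}\{w_e(u_e-\tfrac12)<j_e\}-{\rm Prob}\{w_e(u_e+\tfrac12)\le j_e\}. \tag{5}$$

All these quantities are fixed by (2). The distribution of certified triples $(h,{\cal T},\phi)$ is therefore the same for every model with the given $Y$, and we may compute it for $f_e(t)=t^2+Y_et$.

In this model fix the $Y_e$ and define $J=j-2u-Y$. Then (4) says that $J_e=\tau_e$ on ${\cal T}$ and $|J_e|<1$ off ${\cal T}$. Conversely, every such $J$ comes from exactly one certified pair with tree ${\cal T}$, because

$$J+Y=j-2u \tag{6}$$

is the orthogonal decomposition of $J+Y$ into a gradient and a divergence free flow.

The circulation of (6) around a site $x$ is $-2(\Delta h)_x$, where $\Delta$ is the positive Dirichlet Laplacian. The $L^2$ bonds off ${\cal T}$ form a spanning tree of the original lattice, with the boundary merged to a point. Their incidence matrix has determinant $\pm1$, so

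$$\prod_x dh_x=\frac1{\det\Delta}\prod_{e\notin{\cal T}}\frac{dJ_e}{2}. \tag{7}$$

Summing over the $n_x$ and averaging over the $d_x$ produces exactly the measure on the left. Each tree thus has probability $1/\det\Delta$, and the number of trees is $\det\Delta$. So a certified pair exists almost surely, and $J$ has the stated distribution, independently of $Y$. Pairing (6) with $\alpha$ and with $I$ proves (3).

All moments of $J$ follow from the directed matrix-tree theorem. Put $S(t)=\sinh t/t$, and extend any edge function by $\alpha_{z'z}=-\alpha_{zz'}$. Then

$$[e^{\alpha\cdot J}]=\prod_eS(\alpha_e)\,\frac{\det{\cal L}_\alpha}{\det{\cal L}_0},\qquad({\cal L}_\alpha\psi)_z=\sum_{z'\sim z}\frac{e^{\alpha_{zz'}}}{S(\alpha_{zz'})}(\psi_z-\psi_{z'}), \tag{8}$$

where ${\cal L}_\alpha$ acts on functions with $\psi_B=0$.

For the asymptotics we use the standard estimates [14] for the zero-mean Green function $g$ of the torus of side $2(L+1)$:

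$$g(\zeta)=\frac1{2\pi}\ln\frac{L}{1+|\zeta|}+O(1),\qquad\nabla g(\zeta)=-\frac{\zeta}{2\pi|\zeta|^2}+O(|\zeta|^{-2}+L^{-1}). \tag{9}$$

We also use $|\nabla g|\le c/(1+|\zeta|)$ and $|\nabla\nabla g|\le c/(1+|\zeta|)^2$. The Green function $G$ of the dual grid is the sum of four mirror images of $g$, and $\Delta^{-1}$ is the corresponding alternating sum. Here and below $c$ denotes constants independent of $L$.

We turn to the correlation function $C(x,y)=[(h_x-h_y)^2]$. Let $\alpha$ be the flow of the function $\Delta^{-1}(\delta_x-\delta_y)$. Then $h_x-h_y=\alpha\cdot u$, and $\alpha\cdot\alpha=P_L(x,y)$ is the lattice propagator. Equation (3) gives, *for every $L$ and every model in the class*,

$$C(x,y)=C_0(x,y)+\frac{s^2}{4}P_L(x,y), \tag{10}$$

where $C_0$ belongs to the harmonic model. *If $x$ and $y$ are at distance at least $L/4$ from the boundary and $r=|x-y|\ge2$, then*

$$C(x,y)=\frac{\ln^2r}{8\pi^2}+O(\ln r). \tag{11}$$

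Thus ${\cal A}=1/2$ however anharmonic the bonds are. In a fit of $C$ to a quadratic polynomial in $P_L$, as used in Ref. [4], only the linear coefficient depends on the interaction.

Since $P_L=O(\ln r)$, it suffices to prove (11) for $C_0$. The symmetry $h\to-h$ gives $C_0=\frac14{\rm Var}(\alpha\cdot J)$. Put $D_e=\delta_z-\delta_{z'}$ and $m_e=(\delta_z+\delta_{z'})/2$. At $\alpha=0$ we have $\partial{\cal L}/\partial\alpha_e=2m_eD_e^{\sf T}$. Differentiating the logarithm of (8) twice, and bounding the diagonal terms by $c\,\alpha\cdot\alpha$, yields

$$C_0=\sum_{e,e'}\alpha_e\alpha_{e'}K_{ee'}+O(\ln r),\qquad K_{ee'}=-(D_e^{\sf T}Gm_{e'})(D_{e'}^{\sf T}Gm_e). \tag{12}$$

We have replaced ${\cal L}_0^{-1}$ by $G$. The two differ by functions of a single argument, which drop out because $\sum_e\alpha_eD_e=0$.

Let $\rho_e$ be one plus the distance from $e$ to $\{x,y\}$, and let $\zeta$ be the separation of $e$ and $e'$. The Green function estimates give

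$$|K_{ee'}|\le\frac{c}{(1+|\zeta|)^2},\qquad|\alpha_e|\le\bar\alpha(\rho_e)\equiv c\min(\rho_e^{-1},r\rho_e^{-2}).$$

Two groups of pairs are negligible. If $|\zeta|>\rho_e/2$, then $|\zeta|\ge\max(\rho_e,\rho_{e'})/3$. Summing first over the edge with the larger $\rho$ bounds these pairs by $c\sum_e\bar\alpha(\rho_e)^2=O(\ln r)$. The pairs with $|\zeta|\le\rho_e/2$ and $\rho_e>r/8$ contribute at most $c\sum_{\rho_e>r/8}\bar\alpha(\rho_e)^2\ln\rho_e=O(\ln r)$.

For the remaining pairs, let $t_e$ be the unit vector along $e$. Let ${\bf a}$ be the azimuthal field of modulus $1/2\pi\rho_e$ around the nearer of $x$ and $y$, evaluated at $e$. By (9),

$$K_{ee'}=\frac{(t_e\cdot\zeta)(t_{e'}\cdot\zeta)}{4\pi^2|\zeta|^4}+O\Big(\frac1{|\zeta|^3}+\frac1{L|\zeta|}\Big),\qquad\alpha_{e'}=t_{e'}\cdot{\bf a}+O\Big(\frac{1+|\zeta|}{\rho_e^2}+\frac1r\Big).$$

The errors sum to $O(\ln r)$. The main term, summed over $e'$, is $(t_e\cdot{\bf a})\ln\rho_e/4\pi+O(1/\rho_e)$. Summing over $e$ near both points gives

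$$2\int_1^{r}\frac{\ln\rho}{4\pi}\,\frac{d\rho}{2\pi\rho}+O(\ln r)=\frac{\ln^2 r}{8\pi^2}+O(\ln r),$$

which is (11).

Next we consider the step energy. By (3) it is the sum of the harmonic step energy $\Delta E_0=I\cdot J$ and an independent term $I\cdot Y$, of mean zero and variance $s^2R$. Regard each dual edge as a wire of length one, along which $v$ varies linearly, and let $\int dz$ run over all wires. *For every $L$,*

$$[e^{\lambda\Delta E_0}]=e^{\lambda R}\prod_k(1+\lambda^2\mu_k),\qquad0<\mu_k\le c, \tag{13}$$

*with eigenvalues $\mu_k$ defined below. Moreover,*

$$[\Delta E]=R,\qquad{\rm Var}\,\Delta E=\int dz\,I(z)^2\,\{R(A,z)+R(z,B)-R\}+s^2R. \tag{14}$$

To prove this, take $\alpha=\lambda I$ in (8) and conjugate ${\cal L}_\alpha$ by $e^{\lambda v}$. By current conservation the result is $M+\lambda\delta_A\delta_A^{\sf T}$, where

$$(M\psi)_z=\sum_{z'\sim z}\frac{\cosh(\lambda I_{zz'})\,\psi_z-\psi_{z'}}{S(\lambda I_{zz'})}.$$

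Substitution shows that $M\sinh(\lambda v)=\lambda\cosh(\lambda R)\,\delta_A$. The Schur complement of the conjugated matrix at $A$ is therefore

$$\lambda\coth(\lambda R)+\lambda=\frac{e^{\lambda R}}{R\,S(\lambda R)}.$$

Writing $M'$ for $M$ with both $A$ and $B$ removed, we obtain

$$[e^{\lambda\Delta E_0}]=\frac{e^{\lambda R}}{S(\lambda R)}\prod_eS(\lambda I_e)\,\frac{\det M'(\lambda)}{\det M'(0)}. \tag{15}$$

The last two factors form a spectral determinant of the wire network, of the kind studied in Ref. [15]. Consider continuous functions on the wires that vanish at $A$ and $B$, with squared norm $\int\psi'^2$. Let ${\cal K}$ be the positive operator with quadratic form $\int I^2\psi^2$.

On the subspace of functions vanishing at all plaquettes, this form has eigenvalues $I_e^2/(\pi m)^2$, $m\ge1$. They contribute $\prod_eS(\lambda I_e)$ to $\det(1+\lambda^2{\cal K})$. The orthogonal complement consists of the edgewise linear functions. The Schur complement there is found by minimizing $\int(\psi'^2+\lambda^2I^2\psi^2)$ at fixed plaquette values, which gives the quadratic form of $M'(\lambda)$. Hence the last two factors in (15) equal $\det(1+\lambda^2{\cal K})$.

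The functions $\sin(m\pi v/R)$ solve $-\psi''=(m\pi/R)^2I^2\psi$ on each wire and obey Kirchhoff's rule. They are therefore eigenfunctions of ${\cal K}$, with eigenvalues $R^2/(\pi m)^2$, and their contribution cancels $S(\lambda R)$ exactly. This proves the product in (13), the $\mu_k$ being the remaining nonzero eigenvalues of ${\cal K}$. In particular $\Delta E_0$ is symmetrically distributed about $R$.

The variance of $\Delta E_0$ is $2\sum_k\mu_k=2\,{\rm tr}\,{\cal K}-R^2/3$. The Green function grounded at $A$ and $B$ has diagonal $R(z,B)-v(z)^2/R$. Since a unit current crosses every level of $v$,

$$\int dz\,I^2\,F(v)=\int_0^RF(v)\,dv \tag{16}$$

for any function $F$. Thus ${\rm Var}\,\Delta E_0=2\int I^2R(z,B)\,dz-R^2$. Inserting $2v(z)=R(z,B)+R-R(A,z)$ and using (16) once more gives (14).

Now let $\rho$ be one plus the distance from $z$ to $\{A,B\}$, and $\xi$ one plus its distance to the nearer vertical side. Both $A$ and $B$ lie next to their mirror images, so (9) gives

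$$R=\frac2\pi\ln L+O(1),\qquad\min(v,R-v)=\frac1\pi\ln\rho+O(1),\qquad|I|\le\frac c\rho. \tag{17}$$

The bracket in (14) equals $2\{G(z,z)-G(z,A)-G(z,B)+G(A,B)\}$. For $\rho\le L/4$ this is

$$\frac1\pi\ln\frac{\rho^2}{\xi}+O(1)=\min(v,R-v)+O\big(1+|\ln(\rho/\xi)|\big).$$

The error integrates against $I^2$ to $O(1)$ on each dyadic shell. The region $\rho>L/4$ contributes $O(\ln L)$. By (16),

$${\rm Var}\,\Delta E=\frac{R^2}4+O(\ln L)=\frac{\ln^2L}{\pi^2}+O(\ln L). \tag{18}$$

It remains to bound the $\mu_k$. The corresponding eigenfunctions are orthogonal, with weight $I^2$, to every $\sin(m\pi v/R)$, and hence to every function of $v$. For such an eigenfunction and any constants $\gamma_l$,

$$\int I^2\psi^2\le\sum_l\int_{l\le v<l+1}I^2(\psi-\gamma_l)^2 .$$

By (17), each slab $l\le v<l+1$ lies in a region $\Omega_l$ on which $I^2\le c/({\rm diam}\,\Omega_l)^2$. We can take $\Omega_l$ to be a square half-annulus around $A$ or $B$ with bounded ratio of radii. For boundedly many $l$ it is instead a half-square of bounded size, or the box minus two half-squares of size proportional to $L$. These regions overlap a bounded number of times. Choose $\gamma_l$ as the mean of $\psi$ on $\Omega_l$. Poincaré's inequality then gives $\int I^2\psi^2\le c\int\psi'^2$, that is, $\mu_k\le c$.

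The characteristic function of $\Delta E_0-R$ is $\prod_k(1-t^2\mu_k)$. The $\mu_k$ are bounded and their sum diverges, so after rescaling it tends to a Gaussian. The term $I\cdot Y$ is only of order $\sqrt{\ln L}$. Therefore, *throughout the class*,

$$\frac{\Delta E}{\ln L}\ \longrightarrow\ \frac{2+Z}{\pi}\quad\text{in distribution}, \tag{19}$$

with $Z$ a standard Gaussian variable. The step *lowers* the energy with limiting probability ${\rm Prob}(Z<-2)\approx0.023$. Since second moments are bounded, we also get $[|\Delta E|]\sim b\ln L$ with

$$b=\frac1\pi\Big(2\,{\rm erf}\sqrt2+\sqrt{2/\pi}\;e^{-2}\Big)\approx0.642. \tag{20}$$

The fitted value $0.52\pm0.02$ of Ref. [4] lies below even the exact slope $2/\pi$ of the mean. We have not identified the origin of this difference.

The shape of the step is universal too. A path in a uniform spanning tree is a loop-erased random walk [16], so its distribution does not depend on the $f_e$ at all. The planar growth exponent $5/4$ of that walk [17] agrees with the measured fractal dimension $1.25\pm0.01$ [6].

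Finally, the uniformity of the substrate can be traded for a condition on the bonds, by the idea of band-limited dither [18]. *Suppose that $\hat\nu(k)=[e^{ikY}]$ vanishes for $|k|\ge\pi/4$. Then (10), (11), (14) and (18)–(20) hold for arbitrary offsets independent of the bonds, whether flat, non-uniform or correlated.* A density proportional to $(\sin(\pi Y/16)/Y)^4$ is an example. Here $C_0$ still refers to uniform offsets.

Indeed, the reduction (5) holds for each fixed substrate, so we may again take $f_e(t)=t^2+Y_et$. Write the divergence free part of $Y$ as twice the flow of a function $\chi$. Completing the square shows that $h+\chi$ is the harmonic ground state for the offsets $d'=d+\chi$, and that $\Delta E=\Delta E_0(d')+I\cdot Y$.

For a nonzero integer vector $q$, let $\alpha$ be the flow of $\Delta^{-1}q$. Its circulation around $x$ is $q_x$, so $|\alpha_e|\ge1/4$ on some edge. Hence

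$$\Big[e^{2\pi i\sum_xq_x\chi_x}\Big]=\prod_e\hat\nu(\pi\alpha_e)=0 .$$

The average still vanishes when one or two factors $Y_e$ are inserted, since $\hat\nu'$ and $\hat\nu''$ also vanish for $|k|\ge\pi/4$. So $d'$ is uniform modulo one, and bounded functions of it are uncorrelated with the $Y_e$. Thus a certified pair again exists almost surely, and all first and second moments are unchanged. The limit (19) persists because $I\cdot Y$ is negligible.

To summarize, for the models (1) and (2) at zero temperature we have shown the following. 1.) The joint distribution of the ground state, the step and its energy depends on the interaction only through the distribution of $Y$. 2.) The super-rough amplitude is exactly $1/2$, and anharmonicity only adds a multiple of the lattice propagator. 3.) The mean step energy is an effective resistance, and its full distribution is given by (3) and (13). 4.) The step energy is asymptotically Gaussian and not self-averaging, and is negative in a finite fraction of samples. 5.) For band-limited $Y$, the amplitude and the limiting law of the step energy hold on every substrate.

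Two problems remain open. A non-random anharmonic interaction such as $|t|^n$ does not satisfy (2). Our results suggest that the variation seen for it in Ref. [4] comes from the $\ln r$ term, but they do not prove this. At positive temperature the certificate (4) is no longer available, and a different argument will be needed.

---

[1] J. L. Cardy and S. Ostlund, Phys. Rev. B **25**, 6899 (1982).

[2] J. Toner and D. P. DiVincenzo, Phys. Rev. B **41**, 632 (1990).

[3] A. Perret, Z. Ristivojevic, P. Le Doussal, G. Schehr and K. J. Wiese, Phys. Rev. Lett. **109**, 157205 (2012).

[4] H. Rieger and U. Blasum, Phys. Rev. B **55**, R7394 (1997).

[5] C. Zeng, A. A. Middleton and Y. Shapir, Phys. Rev. Lett. **77**, 3204 (1996).

[6] K. Schwarz, A. Karrenbauer, G. Schehr and H. Rieger, J. Stat. Mech. P08022 (2009).

[7] P. Le Doussal and G. Schehr, Phys. Rev. B **75**, 184401 (2007).

[8] D. S. Fisher, Phys. Rev. Lett. **78**, 1964 (1997).

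[9] C. Zeng, P. L. Leath and D. S. Fisher, Phys. Rev. Lett. **82**, 1935 (1999).

[10] F. O. Pfeiffer and H. Rieger, arXiv:cond-mat/9912351.

[11] R. K. Ahuja, T. L. Magnanti and J. B. Orlin, *Network Flows* (Prentice Hall, 1993).

[12] Y. An, M. Baker, G. Kuperberg and F. Shokrieh, arXiv:1304.4259; S. Backman, M. Baker and C. H. Yuen, arXiv:1701.01051.

[13] O. Amini, arXiv:1007.2456; R. de Jong and F. Shokrieh, arXiv:1810.02639.

[14] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chaps. 4 and 6. The torus estimates follow from the expansion of the potential kernel and interior difference estimates.

[15] E. Akkermans, A. Comtet, J. Desbois, G. Montambaux and C. Texier, arXiv:cond-mat/9911183.

[16] R. Pemantle, Ann. Probab. **19**, 1559 (1991).

[17] R. Kenyon, Acta Math. **185**, 239 (2000).

[18] L. Schuchman, IEEE Trans. Commun. Technol. **12**, 162 (1964).
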